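\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\one{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\title[Exact tails of truncated BRW martingales]{Exact tails of truncated branching random walk martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A branching random walk starts at $x\ge0$ and is killed on the negative half-line. We determine the tail of the limit of its additive martingale and, in the boundary case, of its derivative martingale. Under moment and regularity assumptions, the tail is asymptotic to $h(x)y^{-3/2}e^{-\theta_*y}$, uniformly in $x$. Here $h(x)$ is asymptotic to a multiple of $e^{-\kappa x}$, where $\kappa$ is the largest root of the characteristic equation. This proves a conjecture of Ma and Maillard for such walks. We also sharpen their tail bounds to the optimal order in $x$, under weaker assumptions than theirs, and we show that the conjecture can fail when only one exponential moment is assumed.
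\end{abstract}

\maketitle

\section{Main Results}

Let $\Xi$ be a point process on $\R$, possibly with infinitely many points, and let $\mu$ be its intensity measure. The branching random walk (BRW) driven by $\Xi$ has one ancestor at $0$, and the children of each particle are placed around it according to an independent copy of $\Xi$. We write $V(u)$ and $|u|$ for the position and generation of a particle $u$, and $\underline V(u)$ for the lowest position along its ancestral line, $u$ included. Put
\[
\Phi(t):=\ln\int e^{-tz}\mu(\mathrm dz).
\]
We always suppose that $\Phi(0)\in(0,\infty]$, that $\Phi(1)=0$, and that we are in one of two cases:
\begin{itemize}
\item the \emph{subcritical case}: $\Phi'(1)<0$ and $\Phi(\kappa)=0$ for some $\kappa\in(1,\infty)$;
\item the \emph{boundary case}: $\Phi'(1)=0$, and then $\kappa:=1$.
\end{itemize}
We also suppose that $\Phi$ is finite near $[1,\kappa]$. In both cases $\mu$ charges $(0,\infty)$ and $(-\infty,0)$.

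For $x\ge0$, define
\begin{align*}
\phi(x)&:=e^{-x}, & \ell(x)&:=e^{-x} &&\text{in the subcritical case},\\
\phi(x)&:=R(x)e^{-x}, & \ell(x)&:=(1+x)e^{-x} &&\text{in the boundary case},
\end{align*}
where $R$ is the renewal function recalled in \S\ref{sec:prelim}. Our object of study is
\[
Z_n^{(x)}:=\sum_{|u|=n}\phi(x+V(u))\,\one_{\{x+\underline V(u)\ge0\}}.
\]
This is the truncated additive martingale $W^{(x)}_n$ in the subcritical case, and the truncated derivative martingale $D^{(x)}_n$ in the boundary case. It is a non-negative supermartingale, and we call its limit $Z^{(x)}_\infty$. Moment assumptions will be placed on
\[
N:=\sum_{|u|=1}\ell(V(u)_+).
\]

Ma and Maillard \cite[Theorems 1.1 and 1.2]{MM} proved that, for $y\ge1$ and any $\gamma\in(1,\kappa)$,
\begin{equation}\label{eq:MM}
\P(W_n^{(x)}>y)\le Ce^{-\gamma x}e^{-cy},\qquad \P(D_n^{(x)}>y)\le CR(x)e^{-x}e^{-cy}.
\end{equation}
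They assume an exponential moment for $W_1=\sum_{|u|=1}e^{-V(u)}$ in the first case, and for $\sum_{|u|=1}(1+V(u)_+)e^{-V(u)}$ in the second. Our first result reaches $\gamma=\kappa$ and removes the factor $R(x)$.

\begin{theorem}[Uniform tail bound]\label{thm:bound}
If $\E[e^{\lambda N}]<\infty$ for some $\lambda>0$, then there are $C,c>0$ such that
\[
\P(Z_n^{(x)}>y)\le Ce^{-\kappa x}e^{-cy}\qquad\text{for all }x\ge0,\ y\ge1,\ 0\le n\le\infty .
\]
\end{theorem}

The hypotheses of \cite{MM} imply ours as soon as negative displacements occur; without such displacements no particle is ever killed. Unlike theirs, our hypotheses allow Gaussian displacements.

For the exact tail we assume one of the following conditions.
\begin{itemize}
\item[(H1)] The measure $\mu$ is carried by $\Delta\mathbb Z$, with $\Delta>0$ maximal, and $\E[e^{\lambda N}]<\infty$ for every $\lambda>0$. In this case $I:=\{0,\Delta,2\Delta,\dots\}$.
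\item[(H2)] For each $j\ge1$, the $j$-th factorial moment measure of $\Xi$ has a density bounded by
\[
c_j\prod_{i=1}^j e^{z_i}(1+|z_i|)^{-3},
\]
where $\sum_j c_jt^j/j!<\infty$ for every $t>0$. In this case $I:=[0,\infty)$.
\end{itemize}
Condition (H1) allows arbitrary dependence between siblings. Condition (H2) holds for a Poisson process whose intensity is at most $Ce^z(1+|z|)^{-3}$. It also holds when the number of children has all exponential moments and the displacements are i.i.d., independent of that number, with a density obeying the same bound. The binary Gaussian BRW is an example.

\begin{theorem}[Exact tail]\label{thm:exact}
Assume \textup{(H1)} or \textup{(H2)}. There are $\theta_*\in(0,\infty)$ and $h:I\to(0,\infty)$ such that
\begin{equation}\label{eq:exact}
\lim_{y\to\infty}\ \sup_{x\in I}\left|\frac{\P(Z_\infty^{(x)}>y)}{h(x)\,y^{-3/2}e^{-\theta_*y}}-1\right|=0,
\end{equation}
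and $e^{\kappa x}h(x)$ tends to some $h_\infty\in(0,\infty)$ as $x\to\infty$ in $I$. In particular, with $K:=h_\infty/h(0)$,
\begin{equation}\label{eq:conj}
\P(Z_\infty^{(x)}>y)\sim Ke^{-\kappa x}\,\P(Z_\infty^{(0)}>y)\qquad\text{as }x,y\to\infty,\ x\in I,
\end{equation}
with no restriction on the relative size of $x$ and $y$.
\end{theorem}

Relation \eqref{eq:conj}, for both martingales, is Conjecture 1.3 of \cite{MM}, where the assumptions are left unspecified. Our last result shows that the assumptions behind \eqref{eq:MM} are not enough for it.

\begin{theorem}[One exponential moment does not suffice]\label{thm:counter}
There is a subcritical BRW for which $\mu$ has a density, $W_1$ has a finite exponential moment, and
\[
\liminf_{y\to\infty}\frac{\P(W_\infty^{(x)}>y)}{\P(W_\infty^{(0)}>y)}=0\qquad\text{for every }x>0 .
\]
\end{theorem}

\subsection{Background and related work}
Without killing, the martingale limits have tails of order $y^{-\kappa}$; see Liu \cite{Liu} and Buraczewski, Iksanov and Mallein \cite{BIM}. Chen, de Raph\'elis and Ma \cite{CRM} showed that, in the subcritical case, a large limit typically comes with a low global minimum. When all displacements are non-negative, exponential moments go back to R\"osler \cite{Ros}. For the killed walk, the bounds \eqref{eq:MM} are the best that we know of. They were motivated by first-passage percolation with signed weights, a subject taken up in \cite{MM2}.

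The closest precedent for Theorem~\ref{thm:exact} is due to Berestycki, Brunet, Harris and Mi\l o\'s \cite[Theorem 1]{BBHM}. They consider a dyadic branching Brownian motion that drifts away from an absorbing barrier, and prove that exactly $n$ particles are absorbed with probability asymptotic to $c(x)n^{-3/2}s_0^{-n}$. Their argument rests on the travelling wave differential equation, which is not available for a BRW. Maillard \cite{Mai} had earlier applied singularity analysis to absorbed particles when the drift points towards the barrier, following an idea of Pemantle.

The exponent $3/2$ is familiar from the Drmota--Lalley--Woods theorem on finite systems of positive equations \cite[Chapter VII]{FS}. Morgenbesser \cite{Mor} treated infinite systems with a compact Jacobian by means of the Krein--Rutman theorem. We borrow this scheme, together with the turning point argument of Crandall and Rabinowitz \cite{CR}. Our Tauberian step uses the smoothing method of Stone's local limit theorem \cite{Sto}.

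\subsection{Proof ideas}
The function $f_\theta(x)=\E[e^{\theta Z_\infty^{(x)}}]-1$ solves an equation
\[
f_\theta=\theta m_1+GQ(f_\theta),
\]
where $m_1$ is the mean, $G$ is the Green operator of the killed BRW, and $Q$ collects the terms involving at least two children. These terms decay faster in $x$ than $f_\theta$ does, even in the boundary case. As a result, all moments of order greater than $\kappa$ are $O(e^{-\kappa x})$, and a majorant series gives Theorem~\ref{thm:bound}.

For Theorem~\ref{thm:exact}, we remove the moments of order at most $\kappa$ from $f_\theta$ and study the remainder in the norm $\sup_x e^{\kappa x}|\cdot|$. This choice is the source of the uniformity in $x$. A Harnack inequality, combined with the quadratic part of $Q$, shows that the remainder stays bounded up to its first singularity $\theta_*$. The linearized operator has a simple eigenvalue $1$ at $\theta_*$, and this produces a square-root singularity. There is no other singularity on the line $\Re\theta=\theta_*$, and Fourier inversion on that line gives the tail.

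\subsection{Outlook and open problems}
Theorem~\ref{thm:exact} leaves open the case of singular non-lattice displacements, and the case where $\mu$ has a density but siblings are too dependent for (H2). When $\mu$ has a density and $N$ has all exponential moments, our proof needs (H2) only to pass from \eqref{eq:L1} to \eqref{eq:apriori} below.

It is asked in \cite{MM} whether a large limit is produced by a single spine or by a branching skeleton. The factor $y^{-3/2}$ is that of the total size of a critical branching process, which suggests a critical skeleton near the barrier. We do not prove such a pathwise description.

\subsection{Overview of paper}
Theorems \ref{thm:bound}, \ref{thm:exact} and \ref{thm:counter} are proved in Sections \ref{sec:bound}, \ref{sec:exact} and \ref{sec:counter} respectively. The results of \cite{MM} are not used. Constants $c,C\in(0,\infty)$ may change from line to line.

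\section{The Uniform Tail Bound}\label{sec:bound}

In this section $N$ has some finite exponential moment.

\subsection{Definitions and preliminaries}\label{sec:prelim}

\subsubsection*{Operators and norms}
Functions of $x$, including $\ell$ and $\phi$, are Borel functions on $[0,\infty)$, extended by zero to $(-\infty,0)$. We do not identify functions that agree almost everywhere. For a particle $u$ of the first generation, write $x_u:=x+V(u)$. Sums and products involving $x_u$ run over the first generation. Define
\[
Pg(x):=\E\sum_u g(x_u),\qquad Q_j(g_1,\dots,g_j)(x):=\frac1{j!}\,\E\sum_{u_1,\dots,u_j\text{ distinct}}\ \prod_{i=1}^j g_i(x_{u_i}),
\]
and set $G:=\sum_{n\ge0}P^n$ and $Q(g):=\sum_{j\ge2}Q_j(g,\dots,g)$. Let $\B_a$ and $\X$ be the complex Banach spaces with norms
\[
\|g\|_a:=\sup_x |g(x)|/\ell(x)^a,\qquad \|g\|_\X:=\sup_x e^{\kappa x}|g(x)|.
\]
Note that $\ell$ decreases from $\ell(0)=1$, and that $\|g\|_\kappa\le\|g\|_\X$.

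\subsubsection*{Associated random walks}
For $a\in\{1,\kappa\}$, let $(S_n)$ be, under $\mathbf P^a_x$, the random walk started at $x$ with step law $e^{-az}\mu(\mathrm dz)$. Its steps have mean $-\Phi'(a)$ and a two-sided exponential moment. With $\tau:=\inf\{n:S_n<0\}$, we have
\begin{equation}\label{eq:m21}
P^ng(x)=e^{-ax}\,\mathbf E^a_x[e^{aS_n}g(S_n);\,n<\tau].
\end{equation}
We use the following classical facts \cite{Asm,Don,Lor}. If the mean is non-negative, the strict ascending ladder height is proper and has all moments, and the overshoot above a level is bounded in $L^2$, uniformly in the level. The symmetric statement holds if the mean is non-positive. A renewal measure gives uniformly bounded mass to unit intervals.

Under $\mathbf P_0^\kappa$, let $U^-$ and $U^+$ be the renewal measures on $[0,\infty)$ of the strict descending and the weak ascending ladder heights, including the atom at $0$. In the boundary case $R(x):=U^-([0,x])$. Then $R(x)\sim c_Rx$ for some $c_R>0$, and $P\phi=\phi$ by \cite{Tan}. In both cases, therefore,
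\[
c\ell\le\phi\le C\ell\qquad\text{and}\qquad P\phi\le\phi .
\]

\begin{lemma}\label{lem:green}
The operator $G$ is bounded on $\B_a$ if $1<a<\kappa$, and from $\B_a$ to $\X$ if $a>\kappa$.
\end{lemma}

\begin{proof}
If $1<a<\kappa$, the norm of $P$ on $\B_a$ is at most $e^{\Phi(a)}<1$. Now let $a>\kappa$. Use \eqref{eq:m21} under $\mathbf P^\kappa_x$, and split the path at the first time it attains its minimum. By duality,
\begin{equation}\label{eq:WH}
e^{\kappa x}Gg(x)=\int_{[0,x]}\tilde g(x-z)\,U^-(\mathrm dz),\qquad \tilde g(s):=\int e^{\kappa(s+v)}g(s+v)\,U^+(\mathrm dv).
\end{equation}
For $0<\delta<a-\kappa$ we have $|\tilde g(s)|\le C\|g\|_ae^{-\delta s}$. Hence $e^{\kappa x}|Gg(x)|\le C\|g\|_a$.
\end{proof}

Set $d:=\lfloor\kappa\rfloor+1\ge2$. Fix $p$ such that $\kappa<p<d\wedge(\kappa+\frac12)$ and $\Phi(p')<\infty$ for some $p'>p$.

\begin{lemma}\label{lem:multi}
There is a series $q(t)=\sum_{j\ge2}q_jt^j$ with positive radius of convergence such that
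\[
\|Q_j(g_1,\dots,g_j)\|_a\le q_j\prod_{i=1}^j\|g_i\|_{a_i}
\]
whenever $j\ge2$, all $a_i\ge1$, and $1\le a\le p\wedge\sum_ia_i$. If $N$ has all exponential moments, then $q$ is entire.
\end{lemma}

\begin{proof}
Let $N_x:=\sum_u\ell(x_u)$ and $Y:=\sum_{|u|=1}e^{-V(u)}\one_{\{V(u)<0\}}$. Monotonicity of $\ell$ gives $N_x\le N$. We have $\ell(x+z)\le\ell(x)\ell(z)$ for $z\ge0$, and $\ell(x+z)\le\ell(x)e^{-z}$ for $z<0$. So $N_x\le\ell(x)(N+Y)$ as well. Distinguishing $N_x\le1$ from $N_x>1$, we get
\[
\prod_{i=1}^j\sum_u\ell(x_u)^{a_i}\le\prod_{i=1}^j(N_x\wedge N_x^{a_i})\le N_x^a(1+N)^j\le\ell(x)^a(1+N+Y)^p(1+N)^j .
\]
We may thus take $q_j:=\E[(1+N+Y)^p(1+N)^j]/j!$. At most $N$ children have a negative displacement, so $Y\le N(\sum_{|u|=1}e^{-p'V(u)})^{1/p'}$, and the last factor lies in $L^{p'}$. H\"older's inequality now shows that $q(t)\le\E[(1+N+Y)^pe^{t(1+N)}]$ is finite for small $t>0$, and for all $t>0$ if $N$ has all exponential moments.
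\end{proof}

To keep track of the decay of the $k$-th moment, put
\[
\alpha_1:=1,\qquad \alpha_k:=k\wedge(\kappa-\tfrac12)\quad(2\le k<d),\qquad \alpha_k:=\kappa\quad(k\ge d).
\]
Let $[g]_k:=\|g\|_{\alpha_k}$ for $k<d$, and $[g]_k:=\|g\|_\X$ for $k\ge d$. If $j\ge2$ and $k=k_1+\dots+k_j$ with all $k_i\ge1$, then
\begin{equation}\label{eq:graded}
[GQ_j(g_1,\dots,g_j)]_k\le Cq_j\prod_{i=1}^j[g_i]_{k_i}.
\end{equation}
Indeed, suppose first that $k<d$. Then every $k_i\le\kappa-1$, so $\sum_i\alpha_{k_i}=k\ge\alpha_k$, and the two lemmas apply with $a=\alpha_k\in(1,\kappa)$. Suppose next that $k\ge d$. Either $\alpha_{k_i}=k_i$ for all $i$, or some $\alpha_{k_i}$ is at least $\kappa-\frac12$. In both cases $\sum_i\alpha_{k_i}>p$, and the lemmas apply with $a=p$.

\subsection{Proof of Theorem~\ref{thm:bound}}
Write $m_{k,n}(x):=\E[(Z_n^{(x)})^k]/k!$ and $m_k:=m_{k,\infty}$. For a sequence of functions $g=(g_k)_{k\ge1}$, set
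\[
\Sigma_k(g):=\sum_{j=2}^k\ \sum_{\substack{k_1+\dots+k_j=k\\ k_i\ge1}}Q_j(g_{k_1},\dots,g_{k_j}).
\]
This involves only $g_1,\dots,g_{k-1}$.

\begin{lemma}\label{lem:moments}
There is $t>0$ such that $\sum_{k\ge1}t^k\sup_{n\le\infty}[m_{k,n}]_k<\infty$. Moreover,
\begin{equation}\label{eq:moments}
m_1=Pm_1\ge c\ell,\qquad m_k=G\Sigma_k(m)\quad(k\ge2).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bound} assuming Lemma~\ref{lem:moments}]
The lemma gives
\[
\E\sum_{k\ge d}\frac{(tZ_n^{(x)})^k}{k!}\le Ce^{-\kappa x}\qquad\text{for all }x\ge0,\ n\le\infty .
\]
The function $y\mapsto\sum_{k\ge d}(ty)^k/k!$ is increasing, and is at least $ce^{ty}$ for $y\ge1$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The branching property and the multinomial formula give
\begin{equation}\label{eq:rec}
m_{k,0}=\phi^k/k!,\qquad m_{k,n+1}=Pm_{k,n}+\Sigma_k(m_{\cdot,n}).
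\end{equation}
Define $\bar m_1:=\phi$, and recursively $\bar m_k:=G(\phi^k+\Sigma_k(\bar m))$ for $k\ge2$. Then $\bar m_k\ge m_{k,0}$ and $\bar m_k\ge P\bar m_k+\Sigma_k(\bar m)$. By induction on $n$ and Fatou's lemma, $m_{k,n}\le\bar m_k$ for all $n\le\infty$.

Let $b_k:=[\bar m_k]_k$. By Lemma~\ref{lem:green} and \eqref{eq:graded}, there is $C_0$ such that, for all $k\ge1$,
\[
b_k\le C_0^k+C_0\sum_{j=2}^kq_j\sum_{k_1+\dots+k_j=k}b_{k_1}\cdots b_{k_j}.
\]
Since $q(s)=O(s^2)$, we can choose $t>0$ with $C_0t\le\frac12$ and $q(3C_0t)\le t$. The partial sums $B_i:=\sum_{k\le i}b_kt^k$ satisfy $B_{i+1}\le2C_0t+C_0q(B_i)$. Hence $B_i\le3C_0t$ for all $i$, which is the first claim.

In particular $(Z_n^{(x)})_n$ is bounded in every $L^k$, so $m_{k,n}\to m_k$ pointwise. Dominated convergence in \eqref{eq:rec} gives $m_k=Pm_k+\Sigma_k(m)$. For $k\ge2$ we have $P^nm_k\le P^n\bar m_k\to0$, because $P^n\bar m_k$ is the tail of a convergent series. Thus $m_k=G\Sigma_k(m)$. Finally, $m_1=\lim_nP^n\phi$. This equals $\phi$ in the boundary case, and $e^{-x}\mathbf P^1_x(\tau=\infty)\ge ce^{-x}$ in the subcritical case.
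\end{proof}

\section{Exact Tail Asymptotics}\label{sec:exact}

We now assume (H1) or (H2), and restrict all functions of $x$ to $I$. The estimates above remain valid. Let $\nu$ be counting measure on $I$ under (H1), and Lebesgue measure on $I$ under (H2); ``a.e.'' refers to $\nu$.

Under (H2) too, $N$ has all exponential moments. Indeed, expanding $e^{\lambda N}$ as a product over the children gives
\[
\E[e^{\lambda N}]\le1+\sum_{j\ge1}\frac{c_j}{j!}\Big(\int(e^{\lambda\ell(z_+)}-1)\,e^z(1+|z|)^{-3}\dif z\Big)^j<\infty .
\]
So $q$ is entire under either condition.

For $\theta\in\C$ such that the expectation converges absolutely, put
\[
f_\theta(x):=\E[e^{\theta Z^{(x)}_\infty}]-1,\qquad \pi_\theta:=\sum_{k=1}^{d-1}\theta^km_k,\qquad r_\theta:=f_\theta-\pi_\theta .
\]
Let $\theta_*$ be the radius of convergence of $\sum_{k\ge d}\theta^km_k$ in $\X$. It is positive by Lemma~\ref{lem:moments}. Define the integrated tails
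\[
F_0(x,y):=\P(Z_\infty^{(x)}>y),\qquad F_{j+1}(x,y):=\int_y^\infty F_j(x,s)\dif s .
\]
Then $F_j(x,y)=\E[(Z_\infty^{(x)}-y)_+^j]/j!$ for $j\ge1$, and Taylor's formula gives
\begin{equation}\label{eq:laplace}
r_\theta(x)=\theta^d\int_0^\infty e^{\theta s}F_{d-1}(x,s)\dif s .
\end{equation}
We write $g\gg0$ when $\inf_{x\in I}e^{\kappa x}g(x)>0$. Square roots are principal.

\begin{proposition}\label{prop:sing}
We have $\theta_*<\infty$, and $r_\theta\in\X$ for all $\theta$ in $\Pi:=\{\Re\theta\le\theta_*\}$. Moreover:
\begin{enumerate}[\upshape(i)]
\item The $\X$-valued map $\theta\mapsto r_\theta$ extends analytically to a neighborhood of each point $\theta_*+it$ with $t\in\R\setminus\{0\}$.
\item There is an $\X$-valued function $\mathcal R$, analytic near $0$, such that $r_\theta=\mathcal R(\sqrt{\theta_*-\theta})$ for $\theta\in\Pi$ close to $\theta_*$.
\item The function $h_*:=-\mathcal R'(0)$ satisfies $h_*\gg0$, and $e^{\kappa x}h_*(x)$ converges as $x\to\infty$.
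\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:exact} assuming Proposition~\ref{prop:sing}}
We show that \eqref{eq:exact} holds with $h:=h_*/(2\sqrt\pi\,\theta_*)$. The remaining assertions then follow from (iii).

Write $\hat w(t):=\int e^{its}w(s)\dif s$. Consider the functions on $(0,\infty)$ given by
\[
w_x(s):=\frac{\theta_*^d}{h_*(x)}e^{\theta_*s}F_{d-1}(x,s),\qquad \sigma(s):=\frac{1}{2\sqrt\pi}s^{-3/2}e^{-1/(4s)} .
\]
Both are integrable. With $\zeta=\sqrt{-it}$, we have $\hat\sigma(t)=e^{-\zeta}$, while \eqref{eq:laplace} gives
\[
\hat w_x(t)=\frac{r_{\theta_*+it}(x)}{h_*(x)}\Big(\frac{\theta_*}{\theta_*-\zeta^2}\Big)^d .
\]
Let $v_x:=\hat w_x-\hat\sigma$. By (ii) and (iii), $v_x$ is given near $t=0$ by a power series in $\zeta$ with no linear term, whose coefficients satisfy a geometric bound that is uniform in $x$. Together with (i), this shows that $v_x$ is $C^1$ on $\R$ and $C^2$ away from $0$, and that for every $T$,
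\[
|v_x(t)|+|v_x'(t)|+|t|^{1/2}|v_x''(t)|\le C_T\qquad(0<|t|\le T,\ x\in I).
\]

Call a real continuous function $\psi$ \emph{admissible} if $\psi(s)=O(|s|^{-4})$ and $\hat\psi$ has compact support. Then $\hat\psi$ is $C^2$, and two integrations by parts give
\[
\int\psi(s-y)(w_x-\sigma)(s)\dif s=\frac1{2\pi}\int e^{-ity}\hat\psi(-t)v_x(t)\dif t=O(y^{-2}),
\]
uniformly in $x$. Splitting the integral at $s=y/2$ shows that $y^{3/2}\int\psi(s-y)\sigma(s)\dif s$ tends to $\frac1{2\sqrt\pi}\int\psi$. Therefore, uniformly in $x$,
\begin{equation}\label{eq:local}
y^{3/2}\int\psi(s-y)w_x(s)\dif s\xrightarrow[y\to\infty]{}\frac1{2\sqrt\pi}\int\psi .
\end{equation}

We next extend \eqref{eq:local} to indicators. The function
\[
\psi_0(s):=\Big(\frac{\sin s}{s}\Big)^4+\Big(\frac{\sin(s+1)}{s+1}\Big)^4
\]
is admissible and at least $c(1+|s|)^{-4}$. Functions with Fourier transform in $C_c^\infty$ are dense in the Schwartz space. So for every real $\chi\in C_c^\infty$ and $\varepsilon>0$, there is an admissible $\psi$ with $\psi-\varepsilon\psi_0\le\chi\le\psi+\varepsilon\psi_0$. As $w_x\ge0$, \eqref{eq:local} extends to $\chi$, and then to indicators of bounded intervals.

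Since $F_{d-1}(x,\cdot)$ is non-increasing, we have for $0<\delta<y$
\[
\frac{e^{-\theta_*\delta}}\delta\int_y^{y+\delta}w_x\le w_x(y)\le\frac{e^{\theta_*\delta}}\delta\int_{y-\delta}^yw_x .
\]
Letting $y\to\infty$ and then $\delta\to0$, we obtain the case $j=d-1$ of
\begin{equation}\label{eq:Fj}
F_j(x,y)\sim\theta_*^{-j}h(x)\,y^{-3/2}e^{-\theta_*y},\qquad\text{uniformly in }x\in I.
\end{equation}
For $j\ge1$, monotonicity also gives
\[
F_j(x,y)-F_j(x,y+\delta)\le\delta F_{j-1}(x,y)\le F_j(x,y-\delta)-F_j(x,y).
\]
The same two limits carry \eqref{eq:Fj} from $j$ to $j-1$. The case $j=0$ is \eqref{eq:exact}. \qed

\subsection{Positivity and compactness}
The proof of Proposition~\ref{prop:sing} needs four lemmas. The first is a Harnack inequality.

\begin{lemma}\label{lem:harnack}
Let $g:I\to[0,\infty)$ satisfy $Pg\le g$. For $L>0$, $x\in I$ and $y\ge0$,
\begin{align}
g(x)&\ge c_L\int_{[x-L,x+L]}g\dif\nu,\label{eq:H1}\\
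\int_{[y,y+1]}g\dif\nu&\le C\ell(y)g(0),\label{eq:H2}
\end{align}
where $c_L>0$ and $C$ do not depend on $g$, $x$ or $y$.
\end{lemma}

\begin{proof}
If a finite sequence of steps leads from $x\ge0$ to a non-negative point, then the same steps taken in decreasing order never leave $[0,\infty)$. Hence, for every $n$,
\[
g(x)\ge P^ng(x)\ge\frac1{n!}\int g(x+z)\,\mu^{*n}(\mathrm dz).
\]
Under (H1), the support of $\mu$ has elements of both signs, so it generates $\Delta\mathbb Z$ as a semigroup. This gives \eqref{eq:H1}. Under (H2), $\mu$ dominates a bounded, compactly supported density $\rho$ that charges both half-lines. For $n\ge2$ the function $\rho^{*n}$ is continuous. So $\bigcup_{n\ge2}\{\rho^{*n}>0\}$ is an open semigroup with elements of both signs, and therefore equals $\R$. By compactness, a finite sum of the $\rho^{*n}$ is bounded below on $[-L,L]$. This gives \eqref{eq:H1} again.

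For \eqref{eq:H2}, we work under $\mathbf P:=\mathbf P^1_0$. We claim that, for some large $L\ge1$ and all $y\ge0$,
\begin{equation}\label{eq:hit}
\mathbf P(S\text{ visits }[y,y+L]\text{ before }\tau)\ge ce^{-y}/\ell(y).
\end{equation}
Let $T:=\inf\{n:S_n>y\}$. In the subcritical case, the probability in \eqref{eq:hit} is at least $\mathbf P(\tau=\infty)-\mathbf P(S_T>y+L)$, which is bounded below when $L$ is large. In the boundary case, let $\omega:=\mathbf P(T<\tau)$. Wald's identity at time $T\wedge\tau$ and the $L^2$ bound on the overshoot give
\[
0<\mathbf E[(S_1)_-]\le\mathbf E[-S_\tau;\tau<T]=\mathbf E[S_T;T<\tau]\le y\omega+C\sqrt\omega .
\]
Thus $\omega\ge c/(1+y)$. From time $T$ on, the walk enters $(-\infty,y+L]$ almost surely. If $L$ is large, it does so at a point of $[y,y+L]$ with conditional probability at least $1/2$. This proves \eqref{eq:hit}.

By \eqref{eq:m21}, $e^{S_n}g(S_n)\one_{\{n<\tau\}}$ is a non-negative supermartingale. Optional stopping and \eqref{eq:hit} yield $g(0)\ge c\,\ell(y)^{-1}\inf_{I\cap[y,y+L]}g$. By \eqref{eq:H1}, this infimum is at least $c_L\int_{[y,y+1]}g\dif\nu$.
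\end{proof}

\begin{lemma}\label{lem:pos}
Let $g\ge0$ be non-zero on a set of positive $\nu$-measure. Then $Gg\gg0$. If in addition $g\in\B_p$, then $e^{\kappa x}Gg(x)$ has a limit in $(0,\infty)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g\wedge\ell^p$ in the first claim, we may assume that $g\in\B_p$. The ladder height defining $U^-$ has finite mean. Under (H2) it has a density. Under (H1) it has span $\Delta$: by the reordering used above, the walk can go from $0$ to $-\Delta$ without going lower.

For such laws, the key renewal theorem \cite[Chapters V and VII]{Asm} states that
\[
\int_{[0,x]}\tilde g(x-z)\,U^-(\mathrm dz)\longrightarrow c\int\tilde g\dif\nu\qquad(x\to\infty,\ x\in I)
\]
for every bounded integrable $\tilde g$ that vanishes at infinity, with a constant $c>0$. We apply it to \eqref{eq:WH}. The limit is positive because $\tilde g(s)\ge e^{\kappa s}g(s)$. Finally, $Gg\ge g$ and $PGg\le Gg$, so \eqref{eq:H1} bounds $Gg$ below on bounded sets.
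\end{proof}

As $\Phi(0)>0$, we can fix $L_0$ such that, with positive probability, at least two children have displacements in $[-L_0,L_0]$. We take $L_0$ large enough that $\nu([L_0,2L_0])>0$. If $g_1,g_2>0$ on $I$, then $Q_2(g_1,g_2)>0$ on $I\cap[L_0,\infty)$. Lemma~\ref{lem:pos} thus gives
\begin{equation}\label{eq:Q2}
GQ_2(g_1,g_2)\gg0\qquad\text{whenever }g_1,g_2>0\text{ on }I.
\end{equation}

For $f\in\B_1$, the derivative of $Q$ at $f$ is
\begin{equation}\label{eq:Qprime}
Q'(f)g(x):=\sum_{j\ge2}jQ_j(g,f,\dots,f)(x)=\E\sum_ug(x_u)\Big(\prod_{v\ne u}(1+f(x_v))-1\Big).
\end{equation}
By Lemma~\ref{lem:multi}, it is bounded from $\X$ to $\B_p$. So $A_f:=GQ'(f)$ is bounded on $\X$. Note that $P$ and $Q'(f)$ annihilate every function that vanishes a.e.

\begin{lemma}\label{lem:compact}
Let $f\in\B_1$. If $(g_n)$ is bounded in $\X$ and tends to $0$ pointwise, then $\|A_fg_n\|_\X\to0$. Moreover, $A_f^2$ is compact.
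\end{lemma}

\begin{proof}
Let $\tilde\mu:=\E[e^{\|f\|_1N}\,\Xi]$. This measure has a density $\tilde\rho$ with respect to counting measure on $\Delta\mathbb Z$ or Lebesgue measure, and $\int\ell(z_+)\tilde\mu(\mathrm dz)=\E[Ne^{\|f\|_1N}]<\infty$. By \eqref{eq:Qprime},
\[
|Q'(f)g_n(x)|\le\int|g_n(x+z)|\,\tilde\mu(\mathrm dz),
\]
and the integrand is at most $C\ell(z_+)$. For $x\le L$ and any $M>0$, the integral is therefore at most
\[
M\int_{[0,L+M]}|g_n|\dif\nu+C\int\ell(z_+)\one_{\{|z|>M\text{ or }\tilde\rho(z)>M\}}\,\tilde\mu(\mathrm dz).
\]
Letting $n\to\infty$ and then $M\to\infty$, we see that $Q'(f)g_n\to0$ uniformly on bounded sets. This sequence is bounded in $\B_p$, so it tends to $0$ in $\B_a$ for $\kappa<a<p$. Lemma~\ref{lem:green} gives the first claim.

Now let $(g_n)$ be any bounded sequence in $\X$. Along a subsequence, $e^{\kappa x}g_n$ converges weak-$*$ in $L^\infty(\nu)$ to $e^{\kappa x}g$, for some $g\in\X$. For each $x$, the kernel of $Q'(f)$ at $x$ has a $\nu$-density, which is integrable against $e^{-\kappa\,\cdot}$. Hence $Q'(f)(g_n-g)\to0$ pointwise. By dominated convergence, $A_f(g_n-g)\to0$ pointwise too. The first claim then gives $A_f^2g_n\to A_f^2g$ in $\X$.
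\end{proof}

By Riesz theory, it follows that $1-A_f$ is invertible on any closed invariant subspace on which it is injective.

\begin{lemma}\label{lem:aper}
Let $t\ne0$. For all large $x$, the variable $e^{itZ_\infty^{(x)}}$ is not almost surely constant.
\end{lemma}

\begin{proof}
We have $\inf_{|u|=n}V(u)\to\infty$ almost surely \cite[Theorem 3]{Big}. Hence, almost surely, $e^xZ_\infty^{(x)}$ is equal for all large $x$ to a finite variable $Z\ge Z_\infty^{(0)}$. Explicitly, $Z$ is the limit of $\sum_{|u|=n}e^{-V(u)}$ in the subcritical case, and of $c_R\sum_{|u|=n}V(u)e^{-V(u)}$ in the boundary case.

Suppose that the claim fails along a sequence $x_n\to\infty$. The difference of two independent copies of $e^{x_n}Z_\infty^{(x_n)}$ then lies in $(2\pi e^{x_n}/t)\mathbb Z$. It has a finite limit, which must be $0$. So $Z$ is a constant, and this constant is positive because $m_1(0)>0$. On the other hand, $Z\ge e^{-V(u)}Z_u$ for each child $u$ of the root, where $Z_u$ is the copy of $Z$ built from the subtree of $u$. This is impossible, since negative displacements occur.
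\end{proof}

\subsection{Proof of Proposition~\ref{prop:sing}}
For $\theta\in\C$ and $r\in\X$, define
\[
H(\theta,r):=G\Big(Q(\pi_\theta+r)-\sum_{k=2}^{d-1}\theta^k\Sigma_k(m)\Big).
\]
Give $\theta^km_k$ the degree $k$, and give $r$ the degree $d$. Expanding by multilinearity, $H$ is the sum of the terms $GQ_j(g_1,\dots,g_j)$ of total degree at least $d$, where each $g_i$ is either $r$ or some $\theta^km_k$ with $k<d$. By \eqref{eq:graded}, the $\X$-norms of these terms add up to at most
\[
Cq\Big(\|r\|_\X+\sum_{k<d}|\theta|^k[m_k]_k\Big).
\]
So $H:\C\times\X\to\X$ is entire, and $\partial_rH(\theta,r)=A_{\pi_\theta+r}$. Summing \eqref{eq:moments} over $k\ge d$ gives, for $|\theta|<\theta_*$,
\begin{equation}\label{eq:fix}
r_\theta=H(\theta,r_\theta).
\end{equation}

\subsubsection*{Step 1: bounds up to $\theta_*$}
Let $0<\theta<\theta_*$. The constants in this step do not depend on $\theta$. By \eqref{eq:moments},
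\[
f_\theta=Pf_\theta+Q(f_\theta)\ge Pf_\theta .
\]
Let $\iota$ be the infimum of $f_\theta$ on $I\cap[0,3L_0]$. On $I\cap[L_0,2L_0]$ we have $f_\theta\ge Q_2(f_\theta,f_\theta)\ge c\iota^2$. Then \eqref{eq:H1} gives $\iota\ge c\iota^2$, so $\iota\le C$. Choose $x_0\in I\cap[0,3L_0]$ with $f_\theta(x_0)\le\iota+1$. The function $g=f_\theta(x_0+\cdot)$ on $I$ also satisfies $Pg\le g$. Using \eqref{eq:H2} for $g$ when $y\ge x_0$, and \eqref{eq:H1} for $f_\theta$ when $y<x_0$, we obtain
\begin{equation}\label{eq:L1}
\int_{[y,y+1]}f_\theta\dif\nu\le C\ell(y)\qquad(y\ge0).
\end{equation}
We claim that this implies
\begin{equation}\label{eq:apriori}
f_\theta\le C\ell .
\end{equation}
Under (H1) this is immediate. Under (H2), we have $f_\theta=Pf_\theta+Q(f_\theta)\le\sum_{j\ge1}c_jJ^j/j!$, where
\[
J(x):=\int\frac{f_\theta(x+z)\,e^z}{(1+|z|)^3}\dif z\le C\sum_{i\ge0}\frac{\ell(i)e^{i-x}}{(1+|i-x|)^3}\le C\ell(x).
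\]
The last inequality uses $\ell(i)e^{i-x}\le\ell(x)(1+|i-x|)$. This proves \eqref{eq:apriori}. Since $f_\theta\ge\theta m_1$, it follows that $\theta_*<\infty$.

We now improve the norm. Suppose that $r_\theta$ is bounded in $\B_a$, uniformly in $\theta$, for some $a\ge1$. By \eqref{eq:apriori}, this is true for $a=1$. From \eqref{eq:fix},
\[
0\le r_\theta\le H(\theta_*,0)+GQ'(f_\theta)r_\theta,
\]
and $Q'(f_\theta)r_\theta$ is bounded in $\B_{p\wedge(a+1)}$ by Lemma~\ref{lem:multi}. If $a+1>\kappa$, Lemma~\ref{lem:green} bounds $r_\theta$ in $\X$. Otherwise it bounds $r_\theta$ in $\B_{a+1/2}$, and we repeat the argument. After finitely many rounds, monotone convergence gives $r_*:=r_{\theta_*}\in\X$.

\subsubsection*{Step 2: continuity on $\Pi$}
By \eqref{eq:laplace}, $|r_\theta|\le(|\theta|/\theta_*)^dr_*$ for $\theta\in\Pi$. For each fixed $x$, both sides of \eqref{eq:fix} are continuous on $\Pi$ and analytic in its interior, by dominated convergence and Morera's theorem. So \eqref{eq:fix} holds on all of $\Pi$.

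Let $\theta_n\to\theta$ in $\Pi$. The sequence $g_n:=|r_{\theta_n}-r_\theta|$ is bounded in $\X$ and tends to $0$ pointwise. For a large constant $M$, \eqref{eq:fix} gives
\[
g_n\le|H(\theta_n,r_\theta)-H(\theta,r_\theta)|+A_{M\ell}\,g_n .
\]
By Lemma~\ref{lem:compact}, $\|g_n\|_\X\to0$. Thus $\theta\mapsto r_\theta$ is continuous from $\Pi$ to $\X$. The analytic implicit function theorem, with its local uniqueness statement, now shows:
\begin{equation}\label{eq:IFT}
\text{if $\theta\in\Pi$ and $1-A_{f_\theta}$ is invertible, then $r$ extends analytically near $\theta$.}
\end{equation}

\subsubsection*{Step 3: the linearization at $\theta_*$}
Write $f_*:=f_{\theta_*}$ and $A:=A_{f_*}$. Applying Lemma~\ref{lem:pos} to $Q'(f_*)g$, we see that every $g\ge0$ in $\X$ satisfies
\begin{equation}\label{eq:dich}
\text{either}\quad Ag\gg0,\qquad\text{or}\quad Ag=0\text{ a.e.\ and }A^2g=0 .
\end{equation}

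Suppose that $1-A$ is invertible. By \eqref{eq:IFT}, $r$ extends analytically to a disc $|\theta-\theta_*|<2\varepsilon$. Pringsheim's theorem says that a power series with non-negative coefficients is singular at its radius of convergence. So for each $x$, the series $\sum_{k\ge d}(\theta_*+\varepsilon)^km_k(x)$ converges to the value of the extension, which belongs to $\X$. Then $\|m_k\|_\X\le C(\theta_*+\varepsilon)^{-k}$, contradicting the definition of $\theta_*$. Hence the spectral radius $\varrho$ of $A$ is at least $1$.

We use the Krein--Rutman theorem \cite{KR}: if a compact operator preserves a closed generating cone and has positive spectral radius, then that radius is an eigenvalue of the operator and of its adjoint, with positive eigenvectors. Apply it to $A^2$ on the real functions in $\X$, and compose both eigenvectors with $\varrho+A$. We obtain a non-zero $h_0\ge0$ and a non-zero positive continuous functional $\Lambda$ with
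\[
Ah_0=\varrho h_0,\qquad \Lambda A=\varrho\Lambda .
\]
By \eqref{eq:dich}, $h_0\gg0$. Any $g\gg0$ in $\X$ is interior to the cone, so $\Lambda(g)>0$. We normalize $\Lambda(h_0)=1$.

Suppose that $\varrho>1$. By Step 2, $A_{f_\theta}\to A$ in norm as $\theta\uparrow\theta_*$. Since $h_0\gg0$, there are $\theta\in(0,\theta_*)$ and $\varrho'>1$ with $A_{f_\theta}h_0\ge\varrho'h_0$. On the other hand, differentiating \eqref{eq:fix} gives $\partial_\theta r_\theta\ge A_{f_\theta}\partial_\theta r_\theta$. Also $\partial_\theta r_\theta\gg0$, because $m_d\ge GQ_2(m_1,m_{d-1})\gg0$ by \eqref{eq:Q2}. So $A_{f_\theta}^nh_0\le C\partial_\theta r_\theta$ for all $n$, a contradiction. Thus $\varrho=1$.

If $g\in\X$ is real and $Ag=g$, let $s:=\inf_I g/h_0$. Then $g-sh_0$ is non-negative, is fixed by $A$, and is not $\gg0$. By \eqref{eq:dich} it vanishes. Hence $\ker(1-A)=\C h_0$.

\subsubsection*{Step 4: proof of \textup{(i)}}
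Let $\theta=\theta_*+it$ with $t\ne0$, and let $g\in\X$ satisfy $g=A_{f_\theta}g$. By \eqref{eq:IFT} and Riesz theory, it is enough to show that $g=0$. We have
\[
g(x)=Pg(x)+Q'(f_\theta)g(x)=\E\sum_ug(x_u)\prod_{v\ne u}(1+f_\theta(x_v)).
\]
Since $|1+f_\theta|\le1+f_*$, the function $w:=P|g|+Q'(f_*)|g|-|g|$ satisfies
\begin{equation}\label{eq:w}
w(x)\ge\E\sum_u|g(x_u)|\Big(\prod_{v\ne u}(1+f_*(x_v))-\prod_{v\ne u}|1+f_\theta(x_v)|\Big)\ge0 .
\end{equation}
Also $P^n|g|\to0$ pointwise, because $|g|\le G|Q'(f_\theta)g|<\infty$. Summing $P^nw$ over $n$ therefore gives $Gw=A|g|-|g|$, and so $\Lambda(Gw)=0$. By Lemma~\ref{lem:pos}, $w=0$ a.e. Consequently $|g|=A|g|$ a.e.

Suppose that $A|g|\gg0$, so that $|g|>0$ a.e. Lemma~\ref{lem:aper} gives $|1+f_\theta(z)|<1+f_*(z)$ for all large $z$. With positive probability two children fall within $L_0$ of $x$, so \eqref{eq:w} yields $w(x)>0$ for all large $x$. This contradicts $w=0$ a.e. By \eqref{eq:dich} we conclude that $g=0$ a.e., and then $g=A_{f_\theta}g=0$.

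\subsubsection*{Step 5: proof of \textup{(ii)} and \textup{(iii)}}
All derivatives of $H$ below are taken at $(\theta_*,r_*)$. Each term of $H$ contributes non-negatively to them, so \eqref{eq:Q2} gives
\begin{align*}
\beta_1&:=\Lambda(\partial_\theta H)\ge\Lambda(GQ_2(m_1,r_*))>0,\\
\beta_2&:=\tfrac12\Lambda(\partial_r^2H(h_0,h_0))\ge\Lambda(GQ_2(h_0,h_0))>0 .
\end{align*}
Write $r=r_*+sh_0+g$ with $s\in\C$ and $g\in\ker\Lambda$. At $(\theta_*,r_*)$, the derivative of $r-H(\theta,r)$ with respect to $(\theta,g)$ is
\[
(\dot\theta,\dot g)\longmapsto(1-A)\dot g-\dot\theta\,\partial_\theta H .
\]
By Step 3, $1-A$ is injective on the invariant subspace $\ker\Lambda$, hence invertible there. As $\beta_1\neq0$, the derivative is an isomorphism from $\C\times\ker\Lambda$ to $\X$. So the solutions of $r=H(\theta,r)$ near $(\theta_*,r_*)$ form an analytic curve
\[
s\longmapsto\big(\theta(s),\ r_*+sh_0+g(s)\big).
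\]
Since $(1-A)h_0=0$, both $\theta(s)-\theta_*$ and $g(s)$ are $O(s^2)$. Expanding the equation to second order and applying $\Lambda$, we find
\[
\beta_1(\theta(s)-\theta_*)+\beta_2s^2=O(s^3).
\]
Hence $\theta_*-\theta(s)=\zeta(s)^2$, where $\zeta(s)=-\sqrt{\beta_2/\beta_1}\,s+O(s^2)$ is analytic and locally invertible. In the parameter $\zeta$, the curve reads $(\theta_*-\zeta^2,\mathcal R(\zeta))$, where $\mathcal R$ is analytic and
\[
\mathcal R(\zeta)=r_*-\zeta h_*+O(\zeta^2),\qquad h_*=\sqrt{\beta_1/\beta_2}\;h_0 .
\]

By Step 2, for $\theta\in\Pi$ near $\theta_*$ we have $r_\theta=\mathcal R(\zeta_\theta)$, where $\zeta_\theta=\pm\sqrt{\theta_*-\theta}$ depends continuously on $\theta$. The sign is constant, because a half-disc with its center removed is connected. The sign is $+$, because $r_\theta\le r_*$ for $0<\theta<\theta_*$. This proves (ii). Finally, $h_*=GQ'(f_*)h_*\gg0$, so Lemma~\ref{lem:pos} gives (iii). \qed

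\section{A Counterexample}\label{sec:counter}

In the example below, one large family makes an exponential moment infinite when the parent sits exactly at the barrier. Starting from $x>0$, no particle ever does.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $M$ have the Gamma law with shape $1/2$ and rate $1$. Thus $\E[M]=1/2$, $\E[e^{sM}]=(1-s)^{-1/2}$ for $s<1$, and $\E[e^M]=\infty$. Take $\eta\in(0,\frac12)$ small and $b\ge1$ large, and set $\theta_0:=\frac1{2(1-\eta)}\in(\frac12,1)$. Given $M$, let $\Xi$ be a Poisson process with intensity
\[
\lambda_M(z):=\Big(\eta\,\one_{[-1,0]}(z)+\frac M{\theta_0}\one_{[b+M,\,b+M+1]}(z)\Big)e^z .
\]
Then $\Phi(0)=\infty$, $\Phi(1)=0$, and $\Phi$ is finite on $(0,\infty)$ and tends to infinity at infinity. Also $e^{\Phi(2)}\le e\eta+2e^{-b}<1$. So we are in the subcritical case. For small $t>0$, we have $\E[e^{tW_1}]\le\E[e^{2t(\eta+2M)}]<\infty$.

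We will show that $\E[e^{\theta_0W_\infty^{(x)}}]$ is infinite for $x=0$ and finite for $x>0$. This implies the theorem.

Since $\Phi(2)<0$, the process $e^{-S_n}$ is a supermartingale under $\mathbf P^1_z$. Hence
\[
m_1(z)=e^{-z}\mathbf P^1_z(\tau=\infty)\ge e^{-z}(1-e^{-z}).
\]
Summing over the children of the root gives
\[
\theta_0\,\E[W_\infty^{(0)}\mid M]\ge\theta_0\int m_1(z)\lambda_M(z)\dif z\ge M(1-e^{-M})\ge M-1 .
\]
By Jensen's inequality, $\E[e^{\theta_0W_\infty^{(0)}}]\ge\E[e^{M-1}]=\infty$.

For $x>0$, write $s=e^{-x}$ and put $\bar f(x):=\theta_0s+5s^2(1-s)^{-1/2}$. The singularity of $\bar f$ at $0$ is integrable. So, with an absolute constant $C$,
\[
\int\bar f(x+z)\lambda_M(z)\dif z\le(\eta\theta_0+M)s+C(\eta+e^{-b})s^2 .
\]
Choose $\eta$ and $b$ so that $C(\eta+e^{-b})\le1$. The exponential formula for Poisson processes then gives
\[
\E\prod_u(1+\bar f(x_u))\le e^{\eta\theta_0s+s^2}(1-s)^{-1/2}.
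\]
We have $e^v\le1+v+v^2$ for $0\le v\le\frac32$, and $\sqrt{1-s}\ge1-\frac s2-\frac{s^2}2$. Since $\eta\theta_0=\theta_0-\frac12$, these bounds yield
\[
e^{\eta\theta_0s+s^2}\le1+\eta\theta_0s+\tfrac{13}4s^2\le(1+\theta_0s)\sqrt{1-s}+5s^2 .
\]
Therefore $\E\prod_u(1+\bar f(x_u))\le1+\bar f(x)$ for all $x>0$. Moreover $e^{\theta_0W_0^{(x)}}=e^{\theta_0s}\le1+\bar f(x)$, and almost surely no child lands exactly at $0$. By induction, $\E[e^{\theta_0W_n^{(x)}}]\le1+\bar f(x)$ for all $n$ and all $x>0$. Fatou's lemma extends this to $n=\infty$.
\end{proof}

\begin{thebibliography}{BBHM17}

\bibitem[Asm03]{Asm} S.~Asmussen. \emph{Applied Probability and Queues}. 2nd ed., Springer, 2003.

\bibitem[BBHM17]{BBHM} J.~Berestycki, \'E.~Brunet, S.~C. Harris, and P.~Mi\l o\'s. Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. \emph{J. Funct. Anal.}, 273:2107--2143, 2017.

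\bibitem[Big98]{Big} J.~D. Biggins. Lindley-type equations in the branching random walk. \emph{Stochastic Process. Appl.}, 75:105--133, 1998.

\bibitem[BIM21]{BIM} D.~Buraczewski, A.~Iksanov, and B.~Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.}, 49:1164--1204, 2021.

\bibitem[CdRM24]{CRM} X.~Chen, L.~de Raph\'elis, and H.~Ma. Branching random walk conditioned on large martingale limit. arXiv:2408.05538, 2024.

\bibitem[CR75]{CR} M.~G. Crandall and P.~H. Rabinowitz. Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems. \emph{Arch. Rational Mech. Anal.}, 58:207--218, 1975.

\bibitem[Don80]{Don} R.~A. Doney. Moments of ladder heights in random walks. \emph{J. Appl. Probab.}, 17:248--252, 1980.

\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

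\bibitem[KR48]{KR} M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Mat. Nauk}, 3(1):3--95, 1948.

\bibitem[Liu00]{Liu} Q.~Liu. On generalized multiplicative cascades. \emph{Stochastic Process. Appl.}, 86:263--286, 2000.

\bibitem[Lor70]{Lor} G.~Lorden. On excess over the boundary. \emph{Ann. Math. Statist.}, 41:520--527, 1970.

\bibitem[Mai13]{Mai} P.~Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:428--455, 2013.

\bibitem[MM25a]{MM} H.~Ma and P.~Maillard. Exponential moments of truncated branching random walk martingales. arXiv:2504.20963, 2025.

\bibitem[MM25b]{MM2} H.~Ma and P.~Maillard. Minimum-weight path in a sparse Erd\H{o}s--R\'enyi graph with signed weights. arXiv:2511.22454, 2025.

\bibitem[Mor10]{Mor} J.~F. Morgenbesser. Square root singularities of infinite systems of functional equations. \emph{Discrete Math. Theor. Comput. Sci. Proc.}, vol.~AM (AofA'10), 2010.

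\bibitem[R\"os92]{Ros} U.~R\"osler. A fixed point theorem for distributions. \emph{Stochastic Process. Appl.}, 42:195--214, 1992.

\bibitem[Sto65]{Sto} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36:546--551, 1965.

\bibitem[Tan89]{Tan} H.~Tanaka. Time reversal of random walks in one dimension. \emph{Tokyo J. Math.}, 12:159--174, 1989.

\end{thebibliography}

\end{document}
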